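\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\F}{\bm{\mathcal F}}
\newcommand{\HH}{\mathsf H}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Sharp Bounds on First-Order Electromagnetic Perturbations in Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the first-order electromagnetic (EM) response to a gravitational wave (GW) can be. The response is measured by the coupling coefficient $C$, the relative field perturbation per unit peak strain. For plane waves with EM frequency $\omega_a$ and GW frequency $\omega_g$, the least upper bound of $C$ over all angles, polarizations and times is exactly $(\Gamma^2+1+\omega_a^2/\omega_g^2)^{1/2}$, where $\Gamma=(\omega_a+\omega_g)^2/\omega_a\omega_g$. We then remove the plane-wave assumption. For every finite-energy EM field and every superposition of GWs, each within an octave of its nominal frequency, $C$ after a time $T$ is at most a universal constant times $\Gamma\ln[1+T\omega_a\omega_g/(\omega_a+\omega_g)]$. The logarithm cannot be removed. In the optical limit, the largest coupling produced by a monochromatic GW is asymptotic to $\kappa(\omega_a/\omega_g)\ln(\omega_gT)$, with an explicit constant $\kappa\approx1.588$ attained by a pair of GW beams. A vacuum GW of bounded strain can therefore act cumulatively on light at first order, but only logarithmically.
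\end{abstract}

\maketitle

\section{INTRODUCTION}

Gravitational waves (GWs) are observed through their action on electromagnetic (EM) fields. Laser interferometers use light whose frequency far exceeds that of the GW \cite{LIGO}. Many proposals for high-frequency detection, including those based on the inverse Gertsenshtein effect \cite{Gert}, use fields of comparable or lower frequency \cite{Aggarwal}. In each regime one would like to know the largest EM response that a given strain can produce.

For a plane GW the field equations are well understood. The Doppler response of a light ray was obtained in Ref.~\cite{EW}. Calura and Montanari solved the Maxwell equations for any waveform, and observed that the perturbative expansion fails when the frequency ratio is either very large or very small \cite{CM}. Solutions on exact plane-wave spacetimes are also known \cite{MC,Adamo,Harte}. Mieling, Chru\'sciel and Palenta gave a rigorous boundary-value treatment \cite{MCP}, and the direction-dependent behavior of the parallel limit was clarified in Ref.~\cite{MP}. Recently, Lou, Wu and Fan studied the initial-value problem for two plane waves and reported a maximal coupling coefficient of order $10^2$ \cite{LWF}. That value refers to one angle and a finite range of frequency ratios. As those authors note, their solution also violates the Lorenz condition, so its longitudinal components have to be discarded.

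Less is known beyond plane waves. Effects that accumulate along the light path are absent for stochastic backgrounds \cite{Zipoy,KJ} and for the wave zone of a localized source \cite{DEF}, but these results do not cover a general coherent wave field. Adding plane-wave solutions does not settle the matter either. It bounds the response by the sum of the moduli of all amplitudes, which can exceed the actual strain by an arbitrarily large factor.

In this paper, we bound the response in terms of the peak strain alone. We find the exact maximal coupling for plane waves, Eq.~(\ref{Cpl}). We prove that the coupling of arbitrary waves grows at most logarithmically in time at every frequency ratio, Eq.~(\ref{main}). We then show that this growth occurs in the optical limit and find its sharp coefficient, Eq.~(\ref{sharp}). To our knowledge these three results are new. The plane-wave solution used along the way is a helicity form of known solutions.

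Section II sets up the perturbation equation and derives an identity for its matrix element. Section III treats plane waves, arbitrary waves and the optical limit in turn, and Section IV concludes. The two appendices determine the sharp coefficient.

We set $c=1$ and use the signature $(-,+,+,+)$. Dot products are Euclidean and bilinear, and a star denotes complex conjugation. The notation $X\lesssim Y$ means that $X$ is at most a universal constant times $Y$.

\section{EM Field in a General GW Background}

In this section, we write the Maxwell equations in a form that preserves their constraints, define the coupling coefficient, and compute the coupling between helicity modes.

\subsection{Propagation of EM Fields}

In the transverse-traceless (TT) gauge, $ds^2=-dt^2+g_{ij}dx^idx^j$ with $g_{ij}=\delta_{ij}+h_{ij}$. Observers at fixed $\bm x$ fall freely and $t$ is their proper time. The flux densities through surfaces comoving with them are $D^i=\sqrt{-g}\,F^{0i}$ and $B^i=\frac12[ijk]F_{jk}$. For $\F=\bm D+i\bm B$, the source-free Maxwell equations take Plebanski's form \cite{Pleb},
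\begin{equation}
i\partial_t\mathcal F^i=[ijk]\,\partial_j\!\left(\frac{g_{kl}\mathcal F^l}{\sqrt{-g}}\right),\qquad \partial_i\mathcal F^i=0 .
\end{equation}

\subsection{The Perturbation Equation}

Let $L=\nabla\times$, which is self-adjoint on divergence-free fields. Since $h$ is traceless, the expansion $\F=\F^{(0)}+\F^{(1)}+\dots$ gives
\begin{equation}\label{pert}
\begin{aligned}
0:\quad& i\partial_t\F^{(0)}=L\F^{(0)},\\
1:\quad& i\partial_t\F^{(1)}=L\F^{(1)}+L\big(h\F^{(0)}\big).
\end{aligned}
\end{equation}
We impose $\F^{(1)}(0)=0$. The source is a curl, so both Gauss laws hold at all times and no EM gauge condition is needed. The solution is
\begin{equation}\label{duh}
e^{iLT}\F^{(1)}(T)=-i\int_0^T\! e^{iLt}Lh(t)e^{-iLt}\F^{(0)}(0)\,dt .
\end{equation}

We allow any real superposition of vacuum plane waves,
\begin{equation}\label{GW}
h=\int e^{i(\bm q\cdot\bm x-\nu t)}\,dH(\nu,\bm m),\qquad \bm q=\nu\bm m .
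\end{equation}
Here $\bm m$ is a unit vector, $\nu$ has either sign, and $dH$ is a finite measure whose values are symmetric traceless matrices with $H\bm m=0$. The peak strain and the coupling coefficient are
\begin{equation}
h_0=\sup_{t,\bm x}\sqrt{\tfrac12h_{ij}h_{ij}},\qquad
C(T)=\frac{\|\F^{(1)}(T)\|}{h_0\|\F^{(0)}\|}.
\end{equation}
The norm is the $L^2$ norm, or the spatial root mean square for plane waves. For a plane GW, $h_0$ is the peak of $(h_+^2+h_\times^2)^{1/2}$. The orthonormal-frame fields are $(1+h/2)\F$ and the covariant components used in Ref.~\cite{LWF} are $(1+h)\F$. Using either in place of $\F$ changes $C$ by at most $\sqrt2$.

For nominal EM and GW frequencies $\omega_a$ and $\omega_g$, we write
\begin{equation}
S=\omega_a+\omega_g,\quad \omega_*=\frac{\omega_a\omega_g}{S},\quad \Gamma=\frac{S}{\omega_*}.
\end{equation}

\subsection{The Interaction Matrix Element}

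For a unit vector $\bm n$, let $\bm e$ be a complex unit vector with $i\bm n\times\bm e=\bm e$. The mode $\bm e\,e^{i\omega(\bm n\cdot\bm x-t)}$ has eigenvalue $\omega$ under $L$, and the sign of $\omega$ is its helicity. One component of Eq.~(\ref{GW}) shifts its wave vector $\bm k=\omega\bm n$ to
\begin{equation}\label{mom}
\bm K=\omega\bm n+\nu\bm m=\omega'\bm n',\qquad \omega'=\pm K .
\end{equation}
The matrix element of $h$ between the two modes is $M=\bm e'^*\cdot H\bm e$. We introduce
\begin{equation}
\delta=\omega'-\omega,\quad \Sigma=\omega'+\omega,\quad \bm d=\bm n'-\bm n ,
\end{equation}
together with $\mu=\bm n\cdot\bm m$ and $\mu'=\bm n'\cdot\bm m$. Squaring $\nu\bm m=\omega'\bm n'-\omega\bm n$ gives
\begin{equation}\label{detune}
(\nu-\delta)(\nu+\delta)=\omega\omega'|\bm d|^2 .
\end{equation}

The three directions have a common unit normal $\bm b$. Choose $\bm e=(\bm b\times\bm n+i\bm b)/\sqrt2$, and define $\bm e'$ and $\bm e_m$ from $\bm n'$ and $\bm m$ in the same way. Writing $H=\alpha\,\bm e_m\bm e_m+\beta\,\bm e_m^*\bm e_m^*$, we find
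\begin{equation}
M=-\tfrac14\big[\alpha(1+\mu')(1-\mu)+\beta(1-\mu')(1+\mu)\big].
\end{equation}
The law of cosines applied to Eq.~(\ref{mom}) gives
\begin{equation}\label{cos}
\begin{aligned}
2\omega\nu(1\mp\mu)&=(\nu\mp\delta)(\Sigma\pm\nu),\\
2\omega'\nu(1\pm\mu')&=(\nu\pm\delta)(\Sigma\pm\nu).
\end{aligned}
\end{equation}
Combining these relations with Eq.~(\ref{detune}), we obtain
\begin{equation}\label{M}
M=-\frac{|\bm d|^2}{16\nu^2}\big[\alpha(\Sigma+\nu)^2+\beta(\Sigma-\nu)^2\big].
\end{equation}
The matrix element thus vanishes with the detuning $\nu-\delta$.

The normal $\bm b$ is discontinuous at collinear configurations, so we also need a form of Eq.~(\ref{M}) that does not involve it. Define
\begin{equation}
\hat H=(\Sigma^2+\nu^2)H+2i\Sigma\nu\,\bm m\times H ,
\end{equation}
where the cross product acts on the first index. Then Eq.~(\ref{M}) reads $M=|\bm d|^2\,\bm b\cdot\hat H\bm b/8\nu^2$. The vector $\bm n\times\bm d$ is parallel to $\bm b$ with squared length $|\bm d|^2(1-|\bm d|^2/4)$, and $\bm e'^*\cdot\bm e=1-|\bm d|^2/4$. Hence the last term in
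\begin{equation}\label{null}
\begin{aligned}
M={}&|\bm d|^2\Big(\frac12-\frac{|\bm d|^2}{16}\Big)M\\
&+\frac{\bm e'^*\cdot\bm e}{8\nu^2}\,(\bm n\times\bm d)\cdot\hat H(\bm n\times\bm d)
\end{aligned}
\end{equation}
equals $(1-|\bm d|^2/4)^2M$, which proves this identity. It has the form $M=d_id_jN_{ij}$, with $N_{ij}$ polynomial in all three directions.

\section{The Solution of the Perturbation Equation}

\subsection{Case Study: Two Plane Waves}

We first determine the maximal coupling of two monochromatic plane waves. For one incident mode and one GW component, the amplitude $u$ of an outgoing mode obeys $i\dot u=\omega'u+\omega'Me^{-i\Omega t}$ with $\Omega=\omega+\nu$. Equations (\ref{detune}), (\ref{cos}) and (\ref{M}) then give
\begin{equation}\label{sol}
\F^{(1)}=\!\!\sum_{\omega'=\pm K}\!\!(\alpha\mathcal A+\beta\mathcal B)\big(e^{-i\omega't}-e^{-i\Omega t}\big)\bm e'e^{i\bm K\cdot\bm x},
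\end{equation}
where, with $Z=\nu+\omega\mu$,
\begin{equation}
\mathcal A=\frac{(\omega'+Z)(\omega'+\Omega)}{8\omega\nu},\quad
\mathcal B=\frac{(1+\mu)(\Sigma-\nu)}{8\nu}.
\end{equation}
A component with $\bm K=0$ has no source and is omitted.

A circularly polarized GW is $h=a\,\bm e_m\bm e_me^{i\nu(\bm m\cdot\bm x-t)}+\text{c.c.}$, with $\nu=\pm\omega_g$ and $h_0=|a|$. A general polarization is a sum of two such waves, and its $h_0$ is the sum of their amplitudes. By the triangle inequality it suffices to treat circular GWs. The EM helicities $\omega=\pm\omega_a$ may also be treated separately, because the nonzero vectors among $\pm\omega_a\bm n\pm\omega_g\bm m$ are distinct.

There remain two orthogonal sidebands, one with $\alpha=a$ at frequency $\nu$ and one with $\beta=a^*$ at frequency $-\nu$. For the first, $K,|Z|,|\Omega|\le S$ implies
\begin{equation}\label{sumA}
\sum_{\omega'}\mathcal A^2=\frac{(K^2+Z\Omega)^2+K^2(Z+\Omega)^2}{32\,\omega^2\nu^2}\le\frac{\Gamma^2}{4}.
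\end{equation}
For the second, $\omega'^2=\omega^2+\nu^2-2\omega\nu\mu$, so
\begin{equation}\label{sumB}
\begin{aligned}
\sum_{\omega'}\mathcal B^2&=\frac{(1+\mu)^2[\omega^2+\nu^2+\omega\nu(1-\mu)]}{16\nu^2}\\
&\le\frac{(1+\mu)^2(3-\mu)(\omega^2+\nu^2)}{32\nu^2}\le\frac{\omega^2+\nu^2}{4\nu^2}.
\end{aligned}
\end{equation}
Each time-dependent factor in Eq.~(\ref{sol}) has modulus at most $2$. Therefore $C^2\le\Gamma^2+1+\omega_a^2/\omega_g^2$.

To see that this is sharp, take $\omega=\omega_a$, $\nu=\omega_g$ and $\mu\to1^-$. Both inequalities become equalities in the limit, and the term with $\omega'<0$ in Eq.~(\ref{sumA}) tends to zero. The other three terms have detunings $S-K_+$ and $\omega_a-\omega_g\pm K_-$, where $K_\pm^2=\omega_a^2+\omega_g^2\pm2\omega_a\omega_g\mu$.

The functions $1,K_+,K_-$ of $\mu$ are analytic and linearly independent. The detunings are therefore rationally independent for all but countably many $\mu$. (If $\omega_a=\omega_g$, the last two differ only in sign and count as one.) By Kronecker's theorem, there are times at which all three factors are arbitrarily close to $2$ in modulus. We conclude that, over all angles, polarizations and times,
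\begin{equation}\label{Cpl}
\boxed{\ \sup C=\left[\frac{(\omega_a+\omega_g)^4}{\omega_a^2\omega_g^2}+1+\frac{\omega_a^2}{\omega_g^2}\right]^{1/2}.}
\end{equation}

At $\omega_g/\omega_a=10^2$ this equals about $102$, the order reported in Ref.~\cite{LWF}. That order is not a general ceiling. For $1064$~nm light and a $100$~Hz GW, Eq.~(\ref{Cpl}) gives about $4\times10^{12}$, reflecting the familiar phase modulation over paths longer than the GW wavelength.

\subsection{Arbitrary Waves}\label{arb}

We now let $\F^{(0)}$ be any finite-energy field with $\omega_a/2\le|\omega|\le\omega_a$, and $h$ any wave (\ref{GW}) with $\omega_g/2\le|\nu|\le\omega_g$. Directions, wavefronts and polarizations are unrestricted. Writing $C_*(T)$ for the supremum of $C(T)$ over all such pairs, we shall prove
\begin{equation}\label{main}
\boxed{\ \Gamma\min(1,\omega_*T)\lesssim C_*(T)\lesssim\Gamma\ln(1+\omega_*T).}
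\end{equation}
The proof uses two standard tools: integration by parts in time, as in the normal-form method \cite{Shatah}, and Fourier expansion of bilinear symbols \cite{CoMe}.

Let $X$ be a matrix element that is linear in $H$. Integrating it against the measure in Eq.~(\ref{GW}) defines, at each $t$, an operator on the incident band. Denote by $\nn X$ the supremum of its operator norm divided by $h_0$, over all admissible $h$ and $t$. Then $\nn{e'^*_iH_{jk}e_l}\lesssim1$, because this operator is multiplication by a component of $h$ between projections. In particular $\nn M\lesssim1$. We say that a factor \emph{costs} $\varepsilon$ if inserting it multiplies such a norm by at most a constant times $\varepsilon$. There are two rules.

(i) A function of the incoming mode alone, or of the outgoing mode alone, is a Fourier multiplier and costs its supremum. Consequently
\begin{equation}
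\Phi(\bm d)=\int\phi(\bm y)\,e^{i\bm y\cdot\bm n'}e^{-i\bm y\cdot\bm n}\,d^3y
\end{equation}
costs $\int|\phi|\,d^3y$. By scaling, $e^{-s|\bm d|^2}$ costs $1$ and $d_id_je^{-s|\bm d|^2}$ costs $1/s$.

(ii) Suppose a function of the incoming mode and of $(\nu,\bm q)$ is smooth for $\omega_g/4<|\nu|<2\omega_g$ and $|\bm q|<2\omega_g$. If it and its derivatives up to fifth order in $(\nu,\bm q)/\omega_g$ are uniformly bounded by $\varepsilon$, it costs $\varepsilon$. To see this, multiply by a cutoff equal to one on the GW spectrum and expand in a Fourier series in $(\nu,\bm q)$. The coefficients are functions of the incoming mode and are $\lesssim\varepsilon(1+|j|)^{-5}$, which is summable over $j\in\mathbb Z^4$. Each exponential translates $h$ in spacetime and leaves $h_0$ unchanged.

By these rules, $\Sigma$ costs $S$, $1/\nu$ costs $1/\omega_g$, and the components of $\bm n$, $\bm n'$ and $\bm m=\bm q/\nu$ cost $1$. Equation (\ref{null}) therefore gives $\nn{N_{ij}}\lesssim S^2/\omega_g^2$. For $M_s=Me^{-s|\bm d|^2}$ it follows that
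\begin{equation}\label{Ms}
\nn{M_s}\lesssim\min\Big(1,\frac{S^2}{\omega_g^2s}\Big).
\end{equation}

The matrix element of the operator in Eq.~(\ref{duh}) is $-i\omega'M\int_0^Te^{-i(\nu-\delta)t}dt$. We insert $M=M_s+|\bm d|^2\int_0^sM_{s'}ds'$. By Eq.~(\ref{detune}), the second part can be integrated in time:
\begin{equation}
-i\omega'|\bm d|^2\!\int_0^T\!e^{-i(\nu-\delta)t}dt=\frac{\nu+\delta}{\omega}\big(e^{-i(\nu-\delta)T}-1\big).
\end{equation}
The phase $e^{i\delta T}$ is conjugation by a unitary operator. Hence
\begin{equation}\label{split}
C(T)\le T\nn{\omega'M_s}+2\int_0^s\nn{\omega^{-1}(\nu+\delta)M_{s'}}\,ds' .
\end{equation}

Suppose for the moment that $\nu+\delta$ costs $\omega_g$. Choosing $s=S^2\omega_*T/\omega_g^2$ and using Eq.~(\ref{Ms}), we get
\begin{equation}\label{done}
C(T)\lesssim\Gamma\min(\omega_*T,1)+\Gamma\ln(1+\omega_*T),
\end{equation}
which is the required upper bound. If $\omega_g\ge\omega_a/8$, the supposition holds because $\nu+\delta$ costs $S\le9\omega_g$.

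If $\omega_g<\omega_a/8$, we separate the operator into blocks according to the signs of $\omega$ and $\omega'$. For equal signs, $\delta=\pm(|\bm k+\bm q|-|\bm k|)$ with $|\bm k|>4\omega_g$. This costs $\omega_g$ by rule (ii), so Eq.~(\ref{done}) applies. For opposite signs, $|\nu-\delta|\ge\omega_a/2$ throughout the domain of rule (ii), and $\omega'/(\nu-\delta)$ costs $1$. Estimating the time integral either directly or after performing it bounds these blocks by a constant times $\min(ST,1)\le\Gamma\min(\omega_*T,1)$. This completes the upper bound.

For the lower bound, use Eq.~(\ref{sol}) with $\omega=\omega_a$, $\nu=\omega_g$ and $0\le\mu<1$. The term $\omega'=K$ has $\mathcal A\ge\Gamma/(8\sqrt2)$. Its detuning $S-K$ takes every value in $(0,\omega_*]$, so we may arrange $(S-K)T=\min(1,\omega_*T)$. Approximating the plane EM wave by narrow-band packets gives the left inequality in Eq.~(\ref{main}).

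Wider spectra can be treated by adding bands, since a smooth octave filter in time increases $h_0$ by at most a fixed factor.

\subsection{The Optical Limit}

We finally show that the logarithm in Eq.~(\ref{main}) is necessary. Let $C_{\rm m}(T)$ be the supremum of $C(T)$ when the GW has the single frequency $\omega_g$ and is otherwise arbitrary. The first-order time delay along a ray is
\begin{equation}
\Delta(\bm x,\bm n)=\frac12\int_0^Tn^in^jh_{ij}(t,\bm x+t\bm n)\,dt .
\end{equation}
Let $\mathcal D(T)$ be the supremum of $|\Delta|/h_0$ over all rays and all such GWs. We first verify that, at fixed $T$ and $\omega_g$,
\begin{equation}\label{ray}
\lim_{\omega_a\to\infty}C_{\rm m}(T)/\omega_a=\mathcal D(T).
\end{equation}

The opposite-sign blocks of Sec.~\ref{arb} stay bounded in this limit. The two equal-sign blocks act in orthogonal subspaces and have the vector kernel
\begin{equation}
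-i\omega'\bm e'(\bm e'^*\cdot H\bm e)\int_0^Te^{-i(\nu-\delta)t}dt .
\end{equation}
By the argument of rule (ii), replacing $\omega'$ by $\omega$, the projector $\bm e'\bm e'^*$ by $\bm e\bm e^*$, and $\delta$ by $\bm n\cdot\bm q$ changes the operator by $O(h_0)$. Tracelessness gives $\bm e^*\cdot H\bm e=-\frac12\bm n\cdot H\bm n$. What remains is the pseudodifferential operator with scalar symbol $i\omega\Delta(\bm x,\bm n)$.

Because $h$ is band limited, all derivatives of $\Delta/h_0$ are bounded uniformly in $h$. For a symbol $a$ with bounded derivatives, $\|a(\bm x,-i\hbar\nabla)\|\le\sup|a|+O(\hbar)$, with an error controlled by finitely many derivatives \cite{Zworski}. Taking $\hbar=1/\omega_a$, with a smooth cutoff just outside the incident band, gives the upper bound in Eq.~(\ref{ray}). A packet with fixed envelope and carrier $\omega\bm n$ is multiplied by $i\omega\Delta(\bm x,\bm n)+o(\omega)$. Narrow envelopes with $\omega/\omega_a$ close to $1$ then give the lower bound.

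The growth of $\mathcal D$ is governed by the function
\begin{equation}
G(y)=1-\frac{1-e^{-y}}{y},\qquad G_*=\sup_{\mathrm{Re}\,y\ge0}|G(y)| .
\end{equation}
Appendix~\ref{appA} proves $\omega_g\mathcal D\le(2/G_*+o(1))\ln(\omega_gT)$, and Appendix~\ref{appB} constructs GWs that attain this rate. Thus, as $\omega_gT\to\infty$,
\begin{equation}\label{sharp}
\boxed{\ \lim_{\omega_a\to\infty}\frac{\omega_g}{\omega_a}C_{\rm m}(T)=\big(\kappa+o(1)\big)\ln(\omega_gT),}
\end{equation}
with $\kappa=2/G_*$.

Since $G$ is entire and bounded in the right half-plane, the Phragm\'en--Lindel\"of principle places its supremum on the imaginary axis, where
\begin{equation}
|G(i\xi)|^2=1-\frac{2\sin\xi}{\xi}+\frac{2(1-\cos\xi)}{\xi^2}.
\end{equation}
The derivative of this even function is $2\xi^{-3}\int_0^\xi v^2\sin v\,dv$. It changes sign exactly once in $(0,2\pi)$, at $\xi_*\approx4.086$, where the function equals $1-\cos\xi_*\approx1.587$. For $\xi\ge2\pi$ the function is at most $(1+1/\pi)^2$, and more precisely at most $1+1/\pi+1/\pi^2<1.43$. Therefore
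\begin{equation}
\kappa=\frac{2}{\sqrt{1-\cos\xi_*}}\approx1.588 .
\end{equation}

The delay oscillates with the emission time at frequency $\omega_g$, and its time derivative is the redshift between two freely falling clocks. For a plane GW this redshift never exceeds $2h_0$, however distant the clocks are \cite{EW}. For a general monochromatic GW, its largest value is $(\kappa+o(1))h_0\ln(\omega_gT)$.

\section{CONCLUSION}

We have bounded the first-order EM response to a GW in terms of the peak strain. For two plane waves, Eq.~(\ref{Cpl}) replaces the order-of-magnitude estimate of Ref.~\cite{LWF} by an exact supremum, obtained from a solution that satisfies all the Maxwell equations. For arbitrary waves, Eq.~(\ref{main}) shows that no choice of wavefronts improves on the plane-wave scale $\Gamma$ by more than a constant and a logarithm. Equation (\ref{sharp}) shows that the logarithm occurs and fixes its coefficient in the optical limit.

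These results concern the first-order term for a source-free test field, and do not cover cavities or fields sustained by currents. We have not evaluated the universal constant in Eq.~(\ref{main}). The extremal GWs are tailored to the light ray and are not proposed as astrophysical signals. Finally, Eq.~(\ref{sharp}) takes $\omega_a\to\infty$ first, and we have not determined whether the growth continues indefinitely at a fixed frequency ratio.

\appendix

\section{Upper Bound on the Time Delay}\label{appA}

Set $\omega_g=1$, let $T\ge2$, and take the ray to run along the $z$ axis from the origin. Write $h=\mathrm{Re}[e^{-it}\HH(\bm x)]$ with
\begin{equation}
\HH=\!\int\! e^{i\bm m\cdot\bm x}\big[(\hat{\bm\theta}\hat{\bm\theta}-\hat{\bm\varphi}\hat{\bm\varphi})\,da_++(\hat{\bm\theta}\hat{\bm\varphi}+\hat{\bm\varphi}\hat{\bm\theta})\,da_\times\big],
\end{equation}
where $\hat{\bm\theta},\hat{\bm\varphi}$ is the spherical basis at $\bm m$. Let $|\HH|$ be the largest strain of $\mathrm{Re}(e^{i\chi}\HH)$ over real $\chi$. This is a norm, and $h_0=\sup_{\bm x}|\HH|$.

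Put $\bm w=\bm m-\hat{\bm z}$ and $\lambda=1-\cos\theta=|\bm w|^2/2$. Let $d\rho(\lambda)$ be the measure $(2-\lambda)\,da_+$ integrated over azimuth, and define
\begin{equation}
Q(p)=\int_0^2e^{-p\lambda}\,d\rho(\lambda).
\end{equation}

Let $\HH_s$ be the convolution of $e^{-iz}\HH$ with a normalized Gaussian of variance $s$. This multiplies each plane wave by $e^{-s\lambda}$. We have $|\HH_s|\le h_0$, and the second derivatives of $\HH_s$ are $\lesssim h_0/s$. Transversality gives $H_{zz}=\bm w\cdot H\bm w$, so $(\HH_s)_{zz}=-\partial_i\partial_j(\HH_s)_{ij}$. On the axis, $(\HH_s)_{zz}=-Q'(s+iz)$ because $\sin^2\theta=\lambda(2-\lambda)$. It follows that
\begin{equation}\label{bloch}
|Q'(p)|\lesssim\frac{h_0}{1+\mathrm{Re}\,p}\qquad(\mathrm{Re}\,p\ge0),
\end{equation}
and that
\begin{equation}\label{DQ}
\Delta=\tfrac12\,\mathrm{Im}\,[Q(0)-Q(iT)].
\end{equation}
Integrating $Q'$ along the polygon through $0$, $1$, $T$, $T+iT$, $1+iT$ and $iT$ gives
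\begin{equation}\label{poly}
\begin{aligned}
2|\Delta|\le{}&|Q(1)-Q(T)|\\
&+|Q(1+iT)-Q(T+iT)|+O(h_0).
\end{aligned}
\end{equation}
The second term is the first term for a GW translated along the ray, so it suffices to bound $|Q(1)-Q(T)|$.

We need one consequence of Eq.~(\ref{bloch}). For $\tau\ge1$, $\varepsilon>0$ and $v=\tau\lambda$,
\begin{equation}\label{test}
\Big|\int v\,e^{-\varepsilon v}f(v)\,d\rho\Big|\lesssim\frac{h_0}{\varepsilon}\|f\|_{H^1(0,2\tau)},
\end{equation}
where $H^1$ is the Sobolev norm of $f$ and $f'$. To prove it, extend $f$ to the real line with comparable norm and write $f=\int\tilde f(\xi)e^{-i\xi v}d\xi$. Then $\int|\tilde f|\,d\xi\lesssim\|f\|_{H^1}$ by the Cauchy--Schwarz inequality. Each exponential contributes $-\tau Q'(\tau\varepsilon+i\tau\xi)$, whose modulus is $\lesssim h_0/\varepsilon$.

Now use cylindrical coordinates $(r,\phi,z)$. Let $U(r,s+iz)$ be the average of $\frac12[(\HH_s)_{rr}-(\HH_s)_{\phi\phi}]$ over the circle of radius $r$ at height $z$, in orthonormal components. Then $|U|\le h_0$. In this average the cross polarization drops out and the plus polarization gives $-\frac12(1+\cos^2\theta)J_2(r\sin\theta)$.

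Define $j(v)=J_2(\sqrt v)/v$, which is bounded together with its derivatives for $v\ge0$. Fix $p$ with $\mathrm{Re}\,p>0$ and put $\varepsilon=\frac12\min(1,\mathrm{Re}\,p)$. Error terms below may depend on $p$. With $v=\tau\lambda$,
\begin{equation}
\begin{aligned}
U(\sqrt\tau,\tau p)=-\int& v\Big(1-\frac v\tau+\frac{v^2}{2\tau^2}\Big)\\
&\times j\Big(2v-\frac{v^2}{\tau}\Big)e^{-pv}\,d\rho .
\end{aligned}
\end{equation}
On $0\le v\le2\tau$, the factor multiplying $ve^{-pv}$ differs from $j(2v)$ by $O((1+v)^2/\tau)$, and the same bound holds for the derivative of the difference. Equation (\ref{test}) therefore yields
\begin{equation}\label{ring}
\Big|\int v\,j(2v)e^{-pv}\,d\rho\Big|\le h_0+O(h_0/\tau).
\end{equation}
Let $W(v)=\int_v^\infty j(2v')e^{-pv'}dv'$. Integrating Eq.~(\ref{ring}) against $d\tau/\tau$ from $1$ to $T$ gives
\begin{equation}\label{WW}
\Big|\int[W(\lambda)-W(T\lambda)]\,d\rho\Big|\le h_0\ln T+O(h_0).
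\end{equation}

Termwise integration of the Bessel series shows that
\begin{equation}\label{lap}
\begin{aligned}
\int_0^\infty\! J_2(r\sqrt{2\lambda})\,e^{-p\lambda}\frac{d\lambda}{\lambda}
&=\sum_{k\ge1}\frac{(-1)^{k-1}}{(k+1)!}\Big(\frac{r^2}{2p}\Big)^k\\
&=G\Big(\frac{r^2}{2p}\Big).
\end{aligned}
\end{equation}
Thus $W(0)=\frac12G(y)$ with $y=1/(2p)$. Moreover, $W(v)-W(0)e^{-v}=ve^{-\varepsilon v}f(v)$ with $f\in H^1(0,\infty)$. By Eq.~(\ref{test}) with $\tau=1$ and $\tau=T$, replacing $W(v)$ by $W(0)e^{-v}$ in Eq.~(\ref{WW}) produces an error $O(h_0)$. Hence
\begin{equation}
\tfrac12|G(y)|\,|Q(1)-Q(T)|\le h_0\ln T+O(h_0).
\end{equation}
With Eq.~(\ref{poly}), this gives $\limsup_{T\to\infty}\mathcal D/\ln T\le2/|G(y)|$ for every $y$ with positive real part. Letting $|G(y)|$ approach $G_*$ proves the upper bound.

\section{Gravitational Waves Attaining the Bound}\label{appB}

We keep the notation of Appendix~\ref{appA}. For large $T$, put $\ell=\sqrt{\ln T}$ and $\tau_1=e^\ell$. Angle brackets denote the uniform average over $\ln\tau_2\in[\ln T-2\ell,\ln T-\ell]$. Define a beam $\HH^{\rm b}$ by $da_\times=0$ and
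\begin{equation}
da_+=\sigma(\lambda)\,d\lambda\,\frac{d\varphi}{2\pi},\quad
\sigma(\lambda)=\frac{\langle e^{-\tau_1\lambda}-e^{-\tau_2\lambda}\rangle}{\lambda}.
\end{equation}
This is an exact TT solution of the linearized vacuum equations.

We first bound its strain everywhere. Replacing $\hat{\bm\theta}$ by the unit vector $(\cos\varphi,\sin\varphi,0)$ changes the integrand by $O(\sqrt\lambda)$. The azimuthal average is then
\begin{equation}
-e^{iz(1-\lambda)}J_2(r\sin\theta)\,(\hat{\bm r}\hat{\bm r}-\hat{\bm\phi}\hat{\bm\phi}).
\end{equation}
Replacing $r\sin\theta$ by $v=r\sqrt{2\lambda}$ also gives an error $O(\sqrt\lambda)$, uniformly in $r$. For $\lambda\le1$, the bounds $|J_2(v)|,|J_2'(v)|\lesssim v^{-1/2}$ make it $\lesssim\min(\lambda v^{1/2},v^{-1/2})\le\sqrt\lambda$. For $\lambda>1$ the estimate is trivial, and it also allows us to extend the integral to $\lambda=\infty$.

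Since $\int_0^\infty\sigma\sqrt\lambda\,d\lambda\le\sqrt{\pi/\tau_1}$, Eq.~(\ref{lap}) gives, uniformly in space,
\begin{equation}\label{beam}
\HH^{\rm b}=-e^{iz}(\hat{\bm r}\hat{\bm r}-\hat{\bm\phi}\hat{\bm\phi})\langle G(y_1)-G(y_2)\rangle+O(e^{-\ell/2}),
\end{equation}
where $y_k=r^2/[2(\tau_k+iz)]$.

For $\mathrm{Re}\,y\ge0$, the formula $1-G(y)=\int_0^1e^{-yu}du$ and the definition of $G$ imply
\begin{equation}
|G|\le\frac{|y|}2,\quad |1-G|\le\min\Big(1,\frac2{|y|}\Big),\quad |yG'|\le2 .
\end{equation}
Integrating the last bound from $\tau_1$ to $\tau_2$ gives
\begin{equation}\label{far}
|G(y_1)-G(y_2)|\le2\tau_2/|z| .
\end{equation}
Next let $\eta=|y_2/y_1|\le(\tau_1+|z|)/\tau_2$. If $|y_2|\le\sqrt\eta$, then $|G(y_2)|\le\sqrt\eta/2$ and $|G(y_1)|\le G_*$. Otherwise $|y_1|>\eta^{-1/2}$, so $|1-G(y_1)|\le2\sqrt\eta$ and $|1-G(y_2)|\le1$. In either case
\begin{equation}\label{near}
|G(y_1)-G(y_2)|\le G_*+2\sqrt\eta .
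\end{equation}

We use Eq.~(\ref{far}) when $\tau_2\le|z|/2$ and Eq.~(\ref{near}) otherwise. The integral of $\sqrt\eta\,d\tau_2/\tau_2$ over $\tau_2\ge\max(\tau_1,|z|/2)$ is bounded by a constant. Averaging therefore gives $|\HH^{\rm b}|\le G_*+O(1/\ell)$ everywhere. For $|z|\ge T/2$, Eqs.~(\ref{beam}) and (\ref{far}) give $|\HH^{\rm b}|=O(e^{-\ell/2})$.

We now place one beam waist at each end of the ray:
\begin{equation}
\HH(\bm x)=i\big[\HH^{\rm b}(\bm x)-e^{iT}\HH^{\rm b}(\bm x-T\hat{\bm z})\big].
\end{equation}
Every point is at axial distance at least $T/2$ from one of the waists, so $h_0\le G_*+O(1/\ell)$.

For a single beam, Frullani's integral gives
\begin{equation}
Q_{\rm b}(p)=2\Big\langle\ln\frac{\tau_2+p}{\tau_1+p}\Big\rangle+O(1)\qquad(\mathrm{Re}\,p\ge0).
\end{equation}
Hence $Q_{\rm b}(0)=2\ln T-O(\ell)$ and $Q_{\rm b}(\pm iT)=O(1)$. The pair of beams has $Q(p)=i[Q_{\rm b}(p)-Q_{\rm b}(p-iT)]$, and Eq.~(\ref{DQ}) yields $\Delta=2\ln T-O(\ell)$. We conclude that
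\begin{equation}
\mathcal D(T)\ge\frac{2}{G_*}\ln T-O(\sqrt{\ln T}),
\end{equation}
which completes the proof of Eq.~(\ref{sharp}).

\begin{thebibliography}{99}
\bibitem{LIGO} B.~P. Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{Gert} M.~E. Gertsenshtein, Sov. Phys. JETP \textbf{14}, 84 (1962).
\bibitem{Aggarwal} N.~Aggarwal \emph{et al.}, Living Rev. Relativ. \textbf{28}, 10 (2025).
\bibitem{EW} F.~B. Estabrook and H.~D. Wahlquist, Gen. Relativ. Gravit. \textbf{6}, 439 (1975).
\bibitem{CM} M.~Calura and E.~Montanari, Class. Quantum Grav. \textbf{16}, 643 (1999).
\bibitem{MC} E.~Montanari and M.~Calura, arXiv:gr-qc/0002025.
\bibitem{Adamo} T.~Adamo, E.~Casali, L.~Mason, and S.~Nekovar, Class. Quantum Grav. \textbf{35}, 015004 (2018).
\bibitem{Harte} A.~I. Harte, T.~B. Mieling, M.~A. Oancea, and E.~Steininger, arXiv:2407.00174.
\bibitem{MCP} T.~B. Mieling, P.~T. Chru\'sciel, and S.~Palenta, Class. Quantum Grav. \textbf{38}, 215004 (2021).
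\bibitem{MP} T.~B. Mieling and S.~Palenta, arXiv:2112.05784.
\bibitem{LWF} L.~Lou, H.~Wu, and X.-L. Fan, arXiv:2605.28663.
\bibitem{Zipoy} D.~M. Zipoy, Phys. Rev. \textbf{142}, 825 (1966).
\bibitem{KJ} N.~Kaiser and A.~Jaffe, Astrophys. J. \textbf{484}, 545 (1997).
\bibitem{DEF} T.~Damour and G.~Esposito-Far\`ese, Phys. Rev. D \textbf{58}, 044003 (1998).
\bibitem{Pleb} J.~Plebanski, Phys. Rev. \textbf{118}, 1396 (1960).
\bibitem{Shatah} J.~Shatah, Commun. Pure Appl. Math. \textbf{38}, 685 (1985).
\bibitem{CoMe} R.~R. Coifman and Y.~Meyer, Ast\'erisque \textbf{57} (1978).
\bibitem{Zworski} M.~Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012), Chaps.~4 and 13.
\end{thebibliography}

\end{document}
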